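# Strassen's invariance principle for dependent random fields without a rate of dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every centered, strictly stationary $(BL,\theta)$-dependent random field on $\mathbb Z^d$ with finite variance is shown to satisfy Strassen's strong invariance principle. The dimension is arbitrary, and $\theta_r$ may tend to zero arbitrarily slowly. The result follows from a criterion on the covariance between a single variable and Lipschitz functions of its remote past. For ergodic sequences this criterion alone suffices. In particular, the strong invariance principle and the law of the iterated logarithm hold under the $L^1$ projective condition of Dedecker and Rio. The coupling is obtained by Kantorovich duality, on all scales at once.

## 1. Introduction and main results

Strassen [23] proved that a centered i.i.d. sequence with finite variance can be approximated by a Wiener process with an almost sure error $o((n\log\log n)^{1/2})$. Under two moments this error cannot be improved (Major [16]). For dependent fields the usual method, going back to Berkes and Morrow [2], couples one group of summands at a time and applies the Borel–Cantelli lemma. The errors of the individual couplings must be summable, so the method needs a rate of dependence and more than two moments. The central limit theorem often needs neither. We close this gap for several classes of processes and fields.

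Let $X=\{X_j,\ j\in\mathbb Z^d\}$ be a real random field with finite second moments. It is called *$(BL,\theta)$-dependent* [8, 15] if, for some sequence $\theta_r\downarrow0$,
$$|\operatorname{cov}(f(X_i,i\in I),g(X_j,j\in J))|\le \operatorname{Lip}(f)\operatorname{Lip}(g)\,(|I|\wedge|J|)\,\theta_r \tag{1.1}$$
for all disjoint finite sets $I,J$ at distance $r$ and all bounded Lipschitz $f,g$. Distances between sites are taken in the maximum norm $\|\cdot\|$, and Lipschitz constants refer to the $\ell^1$ norm. By truncation, (1.1) extends to unbounded Lipschitz functions.

This class contains the stationary positively or negatively associated fields with summable covariances [6]. The central limit theorem holds in it without a rate [8, 18]. Strong invariance principles were obtained under exponential decay and $p>2$ moments by Yu [25] and Balan [1] for associated variables, and by Bulinski and Shashkin [7] under (1.1). Power decay was treated for associated fields in [5, 22]. For negatively associated sequences the law of the iterated logarithm is known under two moments [21]. Bonnerjee and Karmakar [3] recently found the optimal polynomial error for functions of i.i.d. fields, again with $p>2$ and power decay.

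A *block* is a product of $d$ intervals of integers. For an array $x$ and a block $V$ put
$$x(V)=\sum_{j\in V}x_j,\qquad M_V(x)=\max_{U\subset V}|x(U)|,$$
the maximum being over blocks. Write $S(V)=X(V)$, $M(V)=M_V(X)$, $S_N=S((0,N])$ and $Q_n=\{1,\dots,n\}^d$. Our first result requires neither decay nor stationarity.

**Theorem 1.1.** *Let $X$ be centered, with $D_2=\sup_j\mathsf EX_j^2<\infty$, and let (1.1) hold with $\theta_r$ replaced by a constant $\theta_*$. Then for every block $V$*
$$\mathsf EM(V)^2\le C_d\,(D_2+\theta_*)\,|V|.$$

**Remark 1.** Under two moments, a maximal inequality for the class (1.1) was known when $\theta_r=O(r^{-\lambda})$ with $\lambda>3d$; see [7, Remark 1]. For associated fields and $d\le2$, maximal inequalities without a rate are due to Newman and Wright [19].

Now let $X$ be centered and strictly stationary, with $\mathsf EX_0^2<\infty$. Let $\prec$ be the lexicographic order, and define
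$$\delta_r=\sup|\mathsf E\,X_0\,f(X_i,i\in I)|,$$
where $I$ runs over finite subsets of $\{i\prec0:\|i\|\ge r\}$ and $f$ over bounded functions with $\operatorname{Lip}(f)\le1$. Our basic assumption is
$$\delta_r\to0\quad\text{as }r\to\infty. \tag{1.2}$$
It gives $\delta_1\le\delta_r+(2r)^d\mathsf EX_0^2<\infty$ for large $r$. Taking truncated linear $f$ shows that
$$\sum_{i\prec0,\ \|i\|\ge r}|\operatorname{cov}(X_0,X_i)|\le\delta_r .$$
Hence $\sigma^2=\sum_j\operatorname{cov}(X_0,X_j)\ge0$ is well defined. The value $\sigma=0$ is allowed.

**Theorem 1.2.** *Let $X$ be a centered, strictly stationary field with finite variance. Suppose that $X$ is ergodic under the shift along the last coordinate axis and satisfies (1.2). Assume one of the following:*

*(a) $d=1$;*

*(b) (1.1) holds with $\theta_r$ replaced by a constant;*

*(c) $\mathsf E|S(V)|^p\le C|V|^{p/2}$ for some $p>2$ and all blocks $V$.*

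*Then $X$ can be defined on one probability space with a $d$-parameter Wiener process $W$ so that*
$$\max_{N\in Q_n}|S_N-\sigma W_N|=o\big((n^d\log\log n)^{1/2}\big)\quad\text{a.s.} \tag{1.3}$$

Put $\mathcal F_r=\sigma(X_i: i\prec0,\ \|i\|\ge r)$.

**Corollary 1.3.** *A centered, strictly stationary field with finite variance satisfies (1.3) in each of the following cases:*

*(i) $X$ is $(BL,\theta)$-dependent;*

*(ii) $d=1$, $X$ is ergodic, and $\sum_{k\ge1}\mathsf E|X_0\,\mathsf E(X_k\mid X_i,\,i\le0)|<\infty$;*

*(iii) $X$ is ergodic along the last axis and, for some $p>2$, we have $\mathsf E|X_0|^p<\infty$ and $\sum_{i\prec0}\|X_i\,\mathsf E(X_0\mid\mathcal F_{\|i\|})\|_{p/2}<\infty$.*

**Remark 2.** Condition (ii) is the summable form of the Dedecker–Rio criterion for the weak invariance principle [14]. Strassen's principle was known under stronger conditions involving the quantile function of $X_0$ (Rio [20], Dedecker and Merlevède [13]), and under the Maxwell–Woodroofe condition (Cuny [10]). We know of no earlier proof of the law of the iterated logarithm under (ii). Condition (iii) is Dedecker's criterion for the weak invariance principle for fields [12].

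**Remark 3.** The error in (1.3) is measured against the volume of the cube $Q_n$, not of the block $(0,N]$. Under two moments such a restriction is unavoidable. For $d\ge2$, the law of the iterated logarithm over blocks of all shapes needs an extra logarithmic moment even in the i.i.d. case [24].

## 2. Proof of Theorem 1.1

Let $\varepsilon=(\varepsilon_j)$ be independent symmetric signs, independent of $X$. Write $\varepsilon X=(\varepsilon_jX_j)$ and
$$\Delta f=f(X+\varepsilon X)-f(X).$$
Condition (1.1) concerns only functions of disjoint sets of variables. The next lemma converts it into a variance bound. The idea of splitting the sites at random comes from Bradley's work on interlaced mixing [4].

**Lemma 2.1.** *Under the conditions of Theorem 1.1, every Lipschitz function $f$ on $\mathbb R^V$ satisfies*
$$\operatorname{var}f(X)\le4\theta_*\operatorname{Lip}(f)^2|V|+6\,\mathsf E(\Delta f)^2 .$$

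*Proof.* Fix $\varepsilon$. The variables $a_\pm=f(X\pm\varepsilon X)$ depend on disjoint sets of sites, with Lipschitz constants at most $2\operatorname{Lip}(f)$. Hence
$$\operatorname{cov}(a_+,a_-)\le2\theta_*\operatorname{Lip}(f)^2|V|.$$
Let $v$ and $d_\pm$ be the standard deviations of $f(X)$ and $a_\pm-f(X)$. Then
$$\operatorname{cov}(a_+,a_-)\ge v^2-v(d_++d_-)-d_+d_-\ge\tfrac12v^2-\tfrac32(d_+^2+d_-^2).$$
Combine the two bounds and average over $\varepsilon$. ∎

The multiparameter Doob inequality [9] and Khinchin's inequality give, for a fixed array $x$,
$$\mathsf EM_V(\varepsilon x)^p\le C_d\Big(\sum_{j\in V}x_j^2\Big)^{p/2},\qquad p=2,4. \tag{2.1}$$
If $f$ is the maximum of $|x(U)|$ over any family of blocks $U\subset V$, then $\operatorname{Lip}(f)\le1$ and $|\Delta f|\le M_V(\varepsilon X)$. Therefore
$$\operatorname{var}f(X)\le v|V|,\qquad v=C_d(D_2+\theta_*). \tag{2.2}$$

It remains to bound $\mathsf EM(V)$. After enlarging $V$, we may assume that its side lengths are powers of two. For $0\le s\le d$, let $M_s(V)$ be the maximum of $|S(U)|$ over blocks $U$ whose first $s$ sides are initial segments of the sides of $V$ and whose other sides coincide with those of $V$. Then $M_0(V)=|S(V)|$ and $M(V)\le2^dM_d(V)$.

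Let $\mu_s<\infty$ be the supremum of $\mathsf EM_s(V)/|V|^{1/2}$ over such $V$ with sides below a fixed bound. By (2.2), $\mu_0\le\sqrt v$. If the $s$th side of $V$ has length one, then $M_s(V)=M_{s-1}(V)$. Otherwise cut that side in half, obtaining blocks $V'$ and $V''$ in this order. Then
$$M_s(V)\le M_{s-1}(V')+\max\{M_s(V'),M_s(V'')\}.$$
Since $\mathsf E\max(\xi,\xi')\le\max(\mathsf E\xi,\mathsf E\xi')+(\operatorname{var}\xi+\operatorname{var}\xi')^{1/2}$, inequality (2.2) yields
$$\mu_s\le\max\big\{\mu_{s-1},\ 2^{-1/2}(\mu_{s-1}+\mu_s)+\sqrt v\big\}.$$
Thus $\mu_d\le C_d\sqrt v$, whatever the bound on the sides. Together with (2.2) this proves the theorem. ∎

## 3. Proof of Theorem 1.2

The proof has three parts. Lemmas 3.1–3.2 couple the sums over all dyadic cubes simultaneously. Lemmas 3.3–3.6 give a bounded law of the iterated logarithm, which controls the part of a block not covered by large dyadic cubes. Finally, we combine these estimates into a single coupling. A *white noise* means an i.i.d. $N(0,1)$ field.

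Fix a *shape* $\ell=(\ell_1,\dots,\ell_d)$ whose entries are powers of two. A *cell* of level $k$ is a block
$$\prod_s\big(a_s2^k\ell_s,\ (a_s+1)2^k\ell_s\big],\qquad a\in\mathbb Z^d.$$
Any two cells are nested or disjoint. Let $V$ be a cell of level $K$, and let $\mathcal B$ be the family of cells in $V$ with levels in $[k_0,K]$, where $k_0\ge3$. For $B$ of level $k$ put
$$L_B=(\log k)^{1/2},\qquad t_B=|B|^{1/2}L_B .$$
The *density* of a random family of subsets of $V$ is the expected cardinality of its union divided by $|V|$. Constants $C$ depend only on $d$, the law of $X$ and the constants in our hypotheses. They never depend on $\ell$, $k_0$ or $K$.

Define a norm on $\mathbb R^{\mathcal B}$ by
$$\mathcal N(z)=\max_{\mathcal P}\sum_{B\in\mathcal P}|B|\,|z_B|/L_B ,$$
where $\mathcal P$ runs over the disjoint subfamilies of $\mathcal B$. We have
$$\mathcal N(z)\le\sum_{j\in V}\max_{B\ni j}\frac{|z_B|}{L_B},\qquad \Big|\bigcup\{B:|z_B|>\lambda L_B\}\Big|\le\frac{\mathcal N(z)}\lambda . \tag{3.1}$$
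For the second inequality, take for $\mathcal P$ the maximal cells in the union.

Let $\zeta=(\zeta_B)$ be independent standard normal variables, and put $f_\eta(z)=\mathsf Ef(z+\eta\zeta)$. The next lemma explains why no rate is needed: its bounds do not grow with the number of levels.

**Lemma 3.1.** *Let $f$ be $1$-Lipschitz with respect to $\mathcal N$, and let $\eta>0$. Then $|f_\eta-f|\le C\eta|V|$. Moreover, for all sites $i,j,l\in V$ and at every point,*
$$\sum_{B\ni j}\frac{L_B|\partial_Bf_\eta|}{|B|}\le1,\qquad \sum_{B\ni i,\,B'\ni j}\frac{|\partial_B\partial_{B'}f_\eta|}{(|B||B'|)^{1/2}}\le\frac C\eta, \tag{3.2}$$
$$\sum_{B\ni i,\,B'\ni j,\,B''\ni l}\frac{|\partial_B\partial_{B'}\partial_{B''}f_\eta|}{(|B||B'||B''|)^{1/2}}\le\frac{C}{\eta^2}\big(2^{-k_0}\log k_0\big)^{1/2}. \tag{3.3}$$

*Proof.* Let $\zeta_*$ be the maximum of $1$ and of $|\zeta_B|/L_B$ over the cells containing $i$, $j$ or $l$. There are at most three such cells on each level, so Gaussian tails give $\mathsf E\zeta_*^2\le C$. The first assertion now follows from (3.1).

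Any vector with entries $\pm L_B/|B|$ for $B\ni j$, and zero entries otherwise, has norm $1$. So the numbers $c_B=L_B|\partial_Bf|/|B|$ satisfy $\sum_{B\ni j}c_B\le1$ almost everywhere. This proves the first bound in (3.2).

In the second sum it suffices, by symmetry, to consider the terms with $|B|\le|B'|$. Move $\partial_{B'}$ onto the Gaussian density:
$$|\partial_B\partial_{B'}f_\eta(z)|\le\eta^{-1}\,\mathsf E\,|\partial_Bf(z+\eta\zeta)|\,|\zeta_{B'}|.$$
Summing a geometric series gives
$$\sum_{B'\ni j,\ |B'|\ge|B|}|\zeta_{B'}|\,|B'|^{-1/2}\le C\zeta_*L_B|B|^{-1/2}.$$
These terms therefore contribute at most $C\eta^{-1}\mathsf E\zeta_*\sum_{B\ni i}c_B\le C/\eta$.

For (3.3), leave on $f$ the derivative belonging to the smallest cell, say $B$. Moving the other two onto the density produces a factor at most $\eta^{-2}(|\zeta_{B'}\zeta_{B''}|+1)$. The same summation gives $C\eta^{-2}\mathsf E\zeta_*^2\sum_{B\ni i}c_BL_B|B|^{-1/2}$, which is bounded as stated. ∎

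Put $Z(x)=(x(B)/|B|^{1/2})_{B\in\mathcal B}$.

**Lemma 3.2.** *Let $\ell=(1,\dots,1)$. There are numbers $\gamma(k_0)\to0$ such that, for every $K\ge k_0$, the field $X$ can be coupled with a white noise $G$ so that*
$$\mathsf E\,\mathcal N(Z(X-\sigma G))\le\gamma(k_0)|V|.$$

*Proof.* By Kantorovich–Rubinstein duality, it suffices to bound $\mathsf Ef(Z(X))-\mathsf Ef(Z(\sigma G))$ uniformly over $f$ as in Lemma 3.1. A coupling of the vectors $Z(X)$ and $Z(\sigma G)$ extends to a coupling of the fields.

At a cost $C\eta|V|$ we may replace $f\circ Z$ by $F=f_\eta\circ Z$. The second partial derivatives of $F$ are bounded by $H=C/\eta$. Its third partial derivatives are bounded by a number $H'$ that tends to zero as $k_0\to\infty$. Also, $\partial_iF=\partial_jF$ whenever $i$ and $j$ lie in the same cell of level $k_0$.

We use Lindeberg's method in the form developed in [11, 14]. Fix $\eta$ and positive integers $r,m$. Below, $o(1)$ refers to $k_0\to\infty$ and is uniform in $K$, $f$ and the site.

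Take $G$ independent of $X$. Let $Y^j$ have coordinates $X_i$ for $i\prec j$, zero at $j$, and $\sigma G_i$ for $i\succ j$. Then $\mathsf EF(X)-\mathsf EF(\sigma G)=\sum_{j\in V}T_j$, where
$$T_j=\mathsf E\big[F(Y^j+X_je_j)-F(Y^j+\sigma G_je_j)\big].$$
The remainder in a second order Taylor expansion with increment $u$ is at most $\min(Hu^2,H'|u|^3)$. By dominated convergence,
$$T_j=\mathsf EX_j\partial_jF(Y^j)+\tfrac12\mathsf E(X_j^2-\sigma^2)\partial_j^2F(Y^j)+o(1).$$

Let $I_j=\{i\prec j:\|i-j\|<r\}$. The sites $j$ for which $I_j$ is not contained in the level $k_0$ cell of $j$ form a fraction $o(1)$ of $V$, and their terms are bounded. For any other $j$, let $\widehat Y^j$ be $Y^j$ with the coordinates in $I_j$ replaced by zero. Conditioning on $G$ gives $|\mathsf EX_j\partial_jF(\widehat Y^j)|\le H\delta_r$. Furthermore,
$$\Big|\partial_jF(Y^j)-\partial_jF(\widehat Y^j)-\partial_j^2F(Y^j)\sum_{i\in I_j}X_i\Big|\le\min(2HR,\,H'R^2),\qquad R=\sum_{i\in I_j}|X_i|.$$
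Put $U_j=X_j^2+2X_j\sum_{i\in I_j}X_i$. Another use of dominated convergence shows that
$$\Big|\sum_jT_j\Big|\le\frac12\Big|\sum_j\mathsf E(U_j-\sigma^2)\,\partial_j^2F(Y^j)\Big|+(H\delta_r+o(1))|V| .$$

Cut the cells of level $k_0$ into segments of $2^m$ consecutive sites parallel to the last axis. Let $J$ be such a segment, with first site $j_0$. For $j\in J$,
$$|\partial_j^2F(Y^j)-\partial_{j_0}^2F(Y^{j_0})|\le\min\Big(2H,\ H'\sum_{i\in J}(|X_i|+\sigma|G_i|)\Big).$$
So $J$ contributes at most $H\,\mathsf E|\sum_{j\in J}(U_j-\sigma^2)|+o(1)$ to the last sum. We have $|\mathsf EU_0-\sigma^2|\le2\delta_r$. By the $L^1$ ergodic theorem, this contribution is at most $2^mH(2\delta_r+\beta_{r,m})+o(1)$, where $\beta_{r,m}\to0$ as $m\to\infty$.

The total error is at most
$$\big(C\eta+C\eta^{-1}(\delta_r+\beta_{r,m})+o(1)\big)|V|.$$
Choose $\eta$, then $r$, then $m$, and finally $k_0$. ∎

We now turn to maximal sums, for an arbitrary shape $\ell$. Let $p(k_0,\lambda)$ be the supremum over $K$ of the density of $\{B\in\mathcal B:M(B)>\lambda t_B\}$. Put $\Phi(z)=\mathsf E\mathcal N(z+\zeta)$. Then $\mathcal N\le\Phi\le\mathcal N+C|V|$, and $\Phi$ satisfies (3.2) with $\eta=1$.

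**Lemma 3.3.** *If $d=1$, then $p(k_0,\lambda)\le C/\lambda$.*

*Proof.* Define $u(j)\in\mathbb R^{\mathcal B}$, starting from zero to the left of $V$, by Lindley's recursion
$$u_B(j)=\big(u_B(j-1)+X_jw_B(j)\big)_+,\qquad w_B(j)=|B|^{-1/2}\mathbf 1\{j\in B\}.$$
The final value $u_B$ is the largest sum over a terminal segment of $B$, possibly empty, divided by $|B|^{1/2}$. Changing $X_i$ by $h$ changes each $u_B(j)$ by at most $|h|w_B(i)$.

Take a smooth function $\rho$ that vanishes on $(-\infty,0]$ and satisfies $\rho(u)\ge u-1$, $0\le\rho'\le1$ and $|\rho''|\le C$. Put $\Psi(u)=\Phi((\rho(u_B))_B)$. By the chain rule and both parts of (3.2), $\Psi$ satisfies the second bound in (3.2) with $\eta=1$.

Since $\Psi$ depends only on the positive parts of its arguments, $\Psi(u(j))=\Psi(u(j-1)+X_jw(j))$. Therefore
$$\Psi(u(j))-\Psi(u(j-1))\le X_j\,\langle\nabla\Psi(u(j-1)),w(j)\rangle+CX_j^2 .$$
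The scalar product is a bounded function of $(X_i,\ i<j)$ with Lipschitz constant at most $C$. Hence the right side has expectation at most $C(\delta_1+\mathsf EX_0^2)$. Summing over $j$ gives $\mathsf E\mathcal N(u)\le C|V|$.

The same bound holds for the vector $u'$ built from $-X$. Finally $M(B)\le|B|^{1/2}(u_B+u_B')$, and (3.1) applies. ∎

Let now $d\ge2$. Put $A=12$ in case (b) and $A=\max(12,4/(p-2))$ in case (c). Let $q_k$ be the power of two in $[k^A,2k^A)$, and take $k_0$ so large that $q_k\le2^{k/2}$ for $k\ge k_0$.

Divide each side of a level $k$ cell $B$ into $q_k$ equal intervals. A *grid block* of $B$ is a block whose sides are unions of these intervals. A *slab* of $B$ has one such interval as a side and is full in the other directions. Every block in $B$ is the disjoint union of at most one grid block and at most $2d$ blocks, each contained in a slab. Thus
$$M(B)\le\max_{R\text{ grid block}}|S(R)|+2d\max_{T\text{ slab}}M(T). \tag{3.4}$$

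**Lemma 3.4.** *The cells $B$ having a grid block $R$ with $|S(R)|>\lambda t_B$ have density at most $C/\lambda$.*

*Proof.* Set
$$z_B(x)=L_B^{-1}\log\sum_{R,\pm}\exp\big(\pm L_B|B|^{-1/2}x(R)\big).$$
There are at most $k^C$ grid blocks, so $0\le z_B(0)\le CL_B$. Also $z_B(x)\ge\max_R|x(R)|/|B|^{1/2}$. The function $z_B$ depends only on the sites of $B$, and
$$|\partial_jz_B|\le|B|^{-1/2},\qquad|\partial_i\partial_jz_B|\le L_B/|B|.$$
By (3.2), all second partial derivatives of $F(x)=\Phi(z(x))$ are bounded by $C$.

Starting from the zero array, insert the variables $X_j$ one at a time in lexicographic order. By Taylor's formula, each insertion raises the expectation of $F$ by at most $C(\delta_1+\mathsf EX_0^2)$. Hence $\mathsf EF(X)\le F(0)+C|V|\le C|V|$. Apply (3.1). ∎

**Lemma 3.5.** *Assume (b) or (c). If $\lambda$ is large and $k_0$ is large in terms of $\lambda$, the cells $B$ having a slab $T$ with $M(T)>3\lambda t_B$ have density at most $C\lambda^{-2}$.*

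*Proof.* In case (c), Móricz's theorem [17] gives $\mathsf EM(T)^p\le C|T|^{p/2}$. So the density is at most $C\sum_{k\ge k_0}q_k^{1-p/2}\le C/k_0$.

Assume (b), and let $k_0\ge\lambda$. It suffices to treat the slabs in one fixed direction. We shall build a single Lipschitz function whose variance collects the contributions of many levels, and then apply Lemma 2.1 to it.

*Step 1: reduction to sparse sets of levels.* Call a slab $T$ of a level $k$ cell $B$ *active* if $M(T)>\lambda t_B$. By Theorem 1.1,
$$\mathsf P(T\text{ is active})\le C/(\lambda^2q_k). \tag{3.5}$$
So the active slabs have density at most $C\lambda^{-2}$. Let $P_B$ be the probability that $B$ has a slab with $M(T)>3\lambda t_B$, while no active slab of a larger cell contains $B$. It remains to prove that $\sum_B|B|P_B\le C\lambda^{-2}|V|$.

Call $\mathcal K\subset[k_0,K]$ *sparse* if $k-k'\ge\log_2q_k$ for all $k'<k$ in $\mathcal K$. We shall show that for every sparse $\mathcal K$,
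$$\sum_{B\text{ of level in }\mathcal K}\lambda^2t_B^2P_B\le C|V|. \tag{3.6}$$
To see that this suffices, mark the levels independently with probabilities $1/(C_1\log k)$. Keep a marked level $k$ if there is no marked $k'$ with $0<k-k'<\log_2q_k$. For large $C_1$, this produces a sparse set that contains each $k$ with probability at least $1/(2C_1\log k)$. Since $t_B^2=|B|\log k$, averaging (3.6) gives the required bound.

From now on only cells with levels in $\mathcal K$ are considered. By sparseness, every slab is a union of cells of the next lower level of $\mathcal K$, if there is one.

*Step 2: the test function.* For a cell $B$ and a slab $T$ of $B$, define functions of the array $x$ by
$$\chi_T=\min\Big\{\Big(\frac{M_T}{\lambda t_B}-1\Big)_+,\,1\Big\},\qquad \varphi_B=\min\Big\{\big(\max_TM_T-2\lambda t_B\big)_+,\ \lambda t_B\Big\}.$$
Let $\pi_B$ be the product of $1-\chi_T$ over the slabs $T\supset B$ of larger cells. Take independent symmetric signs $s_B$, independent of everything else. Define recursively
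$$g_B=s_B\varphi_B+\sum_{T}(1-\chi_T)\Big[\sum_{B'\subset T}g_{B'}\Big]_{c_B},\qquad c_B=\lambda|B|^{1/2}k^{-2}.$$
Here $k$ is the level of $B$, the cells $B'$ have the next lower level, and $[u]_c$ is $u$ truncated to $[-c,c]$. At the lowest level the inner sum is empty.

Let $g$ be the sum of $g_B$ over the cells of the top level. Define $\tilde g_B$ and $\tilde g$ in the same way, but without truncation. Then
$$\tilde g=\sum_Bs_B\pi_B\varphi_B .$$

Let $j\in T$. The derivative $\partial_j\varphi_B$ vanishes unless $\chi_T=1$, and $c_B|\partial_j\chi_T|\le k^{-2}$. Consequently
$$\operatorname{Lip}(g_B)\le\max\{1,\max_{B'}\operatorname{Lip}(g_{B'})\}+k^{-2},$$
and so $\operatorname{Lip}(g)\le2$.

Next we check that truncation has little effect. Fix $x$, and let $\mathsf E_s$ denote expectation over the signs $s_B$. The variable $\xi_T=\sum_{B'\subset T}\tilde g_{B'}$ is a Rademacher sum of variance at most $\lambda^2|T|k\log k$. Since $|T|=|B|/q_k$ and $q_k\ge k^{12}$,
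$$\mathsf E_s(\xi_T-[\xi_T]_{c_B})^2\le c_B^{-2}\,\mathsf E_s\xi_T^4\le3\lambda^2|T|\,k^6(\log k)^2/q_k\le C\lambda^2|T|k^{-4}.$$
The contributions of disjoint cells or slabs are odd functions of disjoint sets of signs, so they are orthogonal. Also, truncation is $1$-Lipschitz. It follows that the maximum of $(\mathsf E_s(g_B-\tilde g_B)^2/|B|)^{1/2}$ over a level increases by at most $C\lambda k^{-2}$ on passing to level $k$. As $k_0\ge\lambda$, we obtain
$$\mathsf E_s(g-\tilde g)^2\le C|V|\quad\text{for every }x. \tag{3.7}$$

Apply Lemma 2.1 to $g$, average over the signs $s_B$, and use (3.7) to replace $g$ by $\tilde g$. This gives
$$\sum_B\operatorname{var}(\pi_B\varphi_B)\le C|V|+C\sum_B\mathsf E\big(\Delta(\pi_B\varphi_B)\big)^2. \tag{3.8}$$
By (3.5), $\mathsf P(\varphi_B\ne0)\le1/2$ for large $\lambda$. The Cauchy–Schwarz inequality then gives
$$\operatorname{var}(\pi_B\varphi_B)\ge\tfrac12\mathsf E(\pi_B\varphi_B)^2\ge\tfrac12\lambda^2t_B^2P_B .$$
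So (3.6) will follow once the last sum in (3.8) is shown to be at most $C|V|$.

*Step 3: the last sum in (3.8).* We have $|\Delta(\pi_B\varphi_B)|\le\lambda t_B|\Delta\pi_B|+|\Delta\varphi_B|$. By (2.1), a slab $T$ of level $k'$ satisfies $\|\Delta\chi_T\|_2\le C\lambda^{-1}q_{k'}^{-1/2}$. Summing over $k'>k$ yields $\|\lambda t_B\Delta\pi_B\|_2\le Ct_Bk^{-5}$. The squares of these bounds sum to at most $C|V|$.

Next,
$$|\Delta\varphi_B|\le\min\{\lambda t_B,\ \max_TM_T(\varepsilon X)\}.$$
Put $h_k=|T|^{1/2}$ and write $X=X'+X''$, where $X_j'=X_j\mathbf 1\{|X_j|\le h_k\}$.

The function $\psi(u)=\min(u^2,h_k^2)$ has Lipschitz constant $2h_k$. Applying (1.1) to one site and the rest of $T$ gives $\operatorname{var}\sum_{j\in T}\psi(X_j)\le Ch_k^2|T|$. By (2.1) we get $\mathsf EM_T(\varepsilon X')^4\le C|T|^2$, and therefore
$$\mathsf E\max_TM_T(\varepsilon X')^2\le C(q_k|T|^2)^{1/2}\le C|B|k^{-6}.$$
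These terms also sum to at most $C|V|$.

For $X''$, condition on $X$ and use (2.1):
$$\mathsf E\min\{\lambda t_B,M_B(\varepsilon X'')\}^2\le C|B|\,\mathsf E\big[\min(X_0^2,\lambda^2t_k^2)\,\mathbf 1\{|X_0|>h_k\}\big],$$
where $t_k=t_B$. If $k'<k$ belong to $\mathcal K$, then sparseness and $d\ge2$ give $h_k^2\ge q_kt_{k'}^2/\log k'\ge\lambda^2t_{k'}^2$. Since $t_k^2$ grows geometrically, for every $u\ge0$ we have
$$\sum_{k\in\mathcal K}\min(u^2,\lambda^2t_k^2)\,\mathbf 1\{u>h_k\}\le3u^2 .$$
Indeed, the last nonzero term is at most $u^2$, and the earlier ones sum to at most $2u^2$. So the terms coming from $X''$ sum to at most $C|V|\mathsf EX_0^2$. This proves (3.6). ∎

**Lemma 3.6.** *Under the conditions of Theorem 1.2 there is a number $\lambda_0$, the same for all shapes, such that $p(k_0,\lambda_0)\to0$ as $k_0\to\infty$.*

*Proof.* By Lemmas 3.3–3.5 and (3.4), there is a $\lambda$, independent of $\ell$, with $p(k_0,\lambda)\le3^{-d}/2$ for large $k_0$. Put
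$$E_k=\prod_s[-2^k\ell_s,2^k\ell_s],\qquad\Lambda=\limsup_kM(E_k)/t_k .$$
If $M(o+E_k)>3^d\lambda t_k$, then the site $o$ belongs to the concentric triple of a level $k$ cell with $M(B)>\lambda t_B$. The union of these triples is covered by the triples of the maximal such cells. Average over $o\in V$ and let $K\to\infty$, first with $k$ in a bounded range. By stationarity,
$$\mathsf P\big(M(E_k)>3^d\lambda t_k\text{ for some }k\ge k_0\big)\le3^dp(k_0,\lambda)\le\tfrac12 .$$

Since $o+E_k\subset E_{k+1}$ for large $k$, every shift of $\Lambda$ is at most $2^{d/2}\Lambda$. The supremum of all shifts of $\Lambda$ is an invariant random variable, and it is at most $2^{d/2}3^d\lambda$ with probability at least $1/2$. By ergodicity, $\Lambda\le2^{d/2}3^d\lambda$ a.s.

Take $\lambda_0=6^d\lambda$. A level $k$ cell containing $o$ lies in $o+E_k$. Hence
$$p(k_0,\lambda_0)\le\mathsf P\big(M(E_k)>\lambda_0t_k\text{ for some }k\ge k_0\big)\to0 .\qquad∎$$

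For an array $x$ on $\mathbb N^d$ and $a\ge3$, put
$$\mathcal D_a(x)=\sup_{n\ge a}\ \max_{N\in Q_n}\frac{|x((0,N])|}{(n^d\log\log n)^{1/2}} .$$

**Lemma 3.7.** *For every $\epsilon>0$ there are an integer $a$ and a coupling of $X$ with a white noise $G$ such that $\mathsf P(\mathcal D_a(X-\sigma G)>\epsilon)\le\epsilon$.*

*Proof.* White noise satisfies the hypotheses of Theorem 1.2. So we may choose $\lambda_0$ in Lemma 3.6 to serve both $X$ and $G$. Fix $m$ with $\lambda_02^{-m/2}\le\epsilon$.

Let $V$ be a dyadic cube of large level $K$, and take the coupling of Lemma 3.2. For $s=1,\dots,d$, consider the shape with entry $1$ in place $s$ and entries $2^m$ elsewhere. Its cells of level $k-m$ are the slices of relative thickness $2^{-m}$ of the dyadic cubes of level $k$. Among the cells in $V$ of level at least $k_0$, call *bad*:

- a dyadic cube $B$ with $|(X-\sigma G)(B)|>\epsilon2^{-md}t_B$;
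- a cell $B$ of one of these $d$ shapes with $\max\{M_B(X),M_B(G)\}>\lambda_0t_B$.

By (3.1) and Lemmas 3.2 and 3.6, the density of the bad cells tends to zero as $k_0\to\infty$, uniformly in $K$.

Replace each bad cell, of level $k-m$ say, by the level $k$ cube containing it together with the neighbours of that cube. By considering maximal bad cells of each shape, we see that this multiplies the bound on the density by at most $3^d2^{md}$. Fix $k_0$ so that the enlarged sets have density at most $\epsilon/2$.

Given $k_1$, take $K$ large. Then there is a site $o$ with $o+Q_{2^{k_1}}\subset V$ that belongs to an enlarged set with probability at most $\epsilon$. Suppose that it belongs to none. Let $2^{k-1}<n\le2^k$, where $k_0+m\le k\le k_1$.

A block in $o+Q_n$ meets at most $2^d$ cubes of level $k$, and these contain no bad cell of level $k-m$. Within each of them, the block consists of at most $2^{md}$ cubes of level $k-m$ and at most $2d$ pieces contained in slices. So the sum of $X-\sigma G$ over the block has absolute value at most
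$$2^d\big(\epsilon+2d(1+\sigma)\lambda_02^{-m/2}\big)(2^{kd}\log k)^{1/2}\le C\epsilon\,(n^d\log\log n)^{1/2}.$$

Shift $o$ to the origin. With $a=2^{k_0+m}$, we obtain a coupling for which this bound holds for all $a\le n\le2^{k_1}$, with probability at least $1-\epsilon$. These couplings have fixed marginals, so they have a weak limit point as $k_1\to\infty$. Failure of the bound in a given finite range of $n$ is an open event. The limit therefore satisfies $\mathsf P(\mathcal D_a(X-\sigma G)>C\epsilon)\le\epsilon$. Since $\epsilon$ is arbitrary, the lemma follows. ∎

*End of the proof of Theorem 1.2.* Put $\epsilon_m=2^{-m}$. By Lemma 3.7 we may realize $X$ on one space with white noises $G^m$ such that
$$\mathsf P(\mathcal D_{a_m}(X-\sigma G^m)>\epsilon_m)\le\epsilon_m .$$
We enlarge this space when necessary. We construct white noises $H^m$, beginning with $H^1=G^1$, that satisfy
$$\mathsf P(\mathcal D_a(X-\sigma H^m)>2\epsilon_m)\le3\epsilon_m\quad\text{for some }a. \tag{3.9}$$

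Given $H^m$, choose $b=b_m$ larger than this $a$, than $a_{m+1}$ and than $b_{m-1}$. Write $G=G^{m+1}$. Partition $\mathbb R^{Q_b}$ into finitely many parts, all of $\ell^1$ diameter at most $\epsilon_m$ except for one part of standard Gaussian measure at most $\epsilon_m$. Let $\xi$ be the part containing $H^m|_{Q_b}$. By martingale convergence, there is $c>b$ with
$$\sum_v\mathsf E\big|\mathsf P(\xi=v\mid G)-\mathsf P(\xi=v\mid G|_{Q_c})\big|\le\epsilon_{m+1}. \tag{3.10}$$

Put $\widetilde H=G$ outside $Q_c$. On $Q_c$, use fresh randomness to draw $\widetilde H$ from the conditional law of $H^m|_{Q_c}$ given $(\xi,G|_{Q_c})$. Then
$$(\widetilde H|_{Q_c},\,\xi,\,G|_{Q_c})\quad\text{and}\quad(H^m|_{Q_c},\,\xi,\,G|_{Q_c})\quad\text{have the same law.} \tag{3.11}$$
If the conditional law of $\xi$ given $G$ depended only on $G|_{Q_c}$, the field $\widetilde H$ would be a white noise. By (3.10), its law is within total variation distance $\epsilon_{m+1}$ of that of a white noise. Hence there is a white noise $H^{m+1}$ that equals $\widetilde H$ with probability at least $1-\epsilon_{m+1}$.

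Since $\widetilde H-G$ vanishes outside $Q_c$, we have $\mathcal D_a(\widetilde H-G)\to0$ as $a\to\infty$. This gives (3.9) for $m+1$.

By (3.11), $\widetilde H|_{Q_b}$ lies in the part $\xi$. So
$$\mathsf P\Big(\sum_{j\in Q_{b_m}}|H_j^{m+1}-H_j^m|>\epsilon_m\Big)\le2\epsilon_m . \tag{3.12}$$
The supremum defining $\mathcal D_b(\widetilde H-G)$ is attained at some $n\le c$. By (3.11), it is stochastically dominated by $\mathcal D_b(H^m-G)$. Moreover, $\sigma\mathcal D_b(H^m-G)\le3\epsilon_m$ with probability at least $1-4\epsilon_m$. Therefore
$$\mathsf P\big(\mathcal D_{b_m}(X-\sigma H^{m+1})>4\epsilon_m\big)\le5\epsilon_m . \tag{3.13}$$

By (3.12) and the Borel–Cantelli lemma, $H^m$ converges coordinatewise a.s. to a white noise $H$. Using (3.13) as well, almost surely for all large $m$ and $b_m\le n\le b_{m+1}$,
$$\max_{N\in Q_n}|S_N-\sigma H((0,N])|\le4\epsilon_m(n^d\log\log n)^{1/2}+\sigma .$$
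Finally, extend $N\mapsto H((0,N])$ to a $d$-parameter Wiener process. ∎

*Proof of Corollary 1.3.* In case (i), $\delta_r\le\theta_r$ and (b) holds. Also, (1.1) implies that every nontrivial shift is mixing, hence ergodic.

In cases (ii) and (iii), let $I$ and $f$ be as in the definition of $\delta_r$. Starting from the zero array, insert the variables $X_i$, $i\in I$, into $f$ in order of decreasing $\|i\|$. The increment caused by $X_i$ is $\mathcal F_{\|i\|}$-measurable and bounded by $|X_i|$. Hence
$$\delta_r\le\sum_{i\prec0,\ \|i\|\ge r}\mathsf E\big|X_i\,\mathsf E(X_0\mid\mathcal F_{\|i\|})\big|\to0 .$$
In case (ii) we are done by (a). In case (iii), condition (c) follows from Dedecker's inequality [12, Proposition 1]:
$$\|S(V)\|_p^2\le2p|V|\Big(\|X_0^2\|_{p/2}+\sum_{i\prec0}\|X_i\,\mathsf E(X_0\mid\mathcal F_{\|i\|})\|_{p/2}\Big).\qquad∎$$

## 4. The law of the iterated logarithm

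Theorem 1.2 extends the Hartman–Wintner law, with its original moment assumption, to all stationary $(BL,\theta)$-dependent fields and to sequences satisfying the Dedecker–Rio condition.

**Theorem 4.1.** *Under the conditions of Theorem 1.2, and in particular in each case of Corollary 1.3, almost surely*
$$\limsup_{n\to\infty}\frac{S(Q_n)}{(2n^d\log\log n)^{1/2}}=\sigma,\qquad\liminf_{n\to\infty}\frac{S(Q_n)}{(2n^d\log\log n)^{1/2}}=-\sigma .$$
*For $d=1$, the polygonal partial sum processes on $[0,1]$, divided by $(2n\log\log n)^{1/2}$, are a.s. relatively compact in $C[0,1]$. Their set of limit points is $\{t\mapsto\sigma\int_0^th:\ \int_0^1h^2\le1\}$.*

*Proof.* The sequence $W_{(n,\dots,n)}$ is distributed as a Wiener process observed at the times $n^d$. The ratios of consecutive times tend to one, and $\log\log n^d\sim\log\log n$. Both assertions therefore follow from (1.3) and the corresponding theorems for the Wiener process [23]. ∎

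## Final remarks

Theorem 1.2 does not contain the polynomial error bounds of [1, 3, 7], which hold under stronger moment and decay assumptions. It also uses strict stationarity, whereas wide-sense stationarity suffices in [7].

Assumptions (b) and (c) enter only in Lemma 3.5. The simultaneous coupling of dyadic cubes in Lemma 3.2 holds in every dimension under (1.2) and ergodicity along the last axis alone.
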